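\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\VV}{\mathbb V}
\newcommand{\OO}{\mathbb O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title[Tilting modules for ortho-symplectic supergroups]
{A Fock space approach to modular tilting modules for ortho-symplectic supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

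\begin{abstract}
The characters of all finite-dimensional tilting modules for the supergroup $SOSp(2|2n)$ are determined in characteristic $p>2n$. The multiplicities of Kac modules are single values of $p$-Kazhdan--Lusztig polynomials for symplectic groups of rank at most $3n$. The same formula holds in every odd characteristic under a congruence condition on the highest weight. We also determine all tilting characters of $OSp(m|2n)$ in characteristic $p>m+2n$.
\end{abstract}
\maketitle

\section*{Introduction}

Tilting modules provide the link between canonical bases and the representations of Lie superalgebras. Following Brundan's work \cite{B} on $\gl(m|n)$, Cheng, Wang and Zhang \cite{CWZ} identified the finite-dimensional tilting modules of $\osp(2|2n)$ over $\mathbb C$ with the canonical basis of a Fock space. They showed that these modules arise from typical ones by translation, have Kac flags of length at most two, and are projective and self-dual.

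In characteristic zero the theory now covers all of $\osp(m|2n)$. Finite-dimensional projective modules are described in \cite{GS,CH,ES}, and tilting modules in category $\mathcal O$ in \cite{BW,Ba}. In characteristic $p$, the irreducible modules were classified by Shu and Wang \cite{SW}, and the highest weight theory of $GL(m|n)$ was studied by Zubkov \cite{Z}. The problem of tilting characters is now much harder, since it contains the corresponding problem for the even subgroup. For reductive groups the answer is given by the $p$-Kazhdan--Lusztig polynomials, by a theorem of Riche and Williamson \cite{RW}.

The aim of this paper is to carry the main theorem of \cite{CWZ} to characteristic $p$, and then to all ortho-symplectic supergroups. Section~1 collects the background, and Section~2 defines the Fock space vectors which express the answer. Theorem~\ref{main} gives the character of every indecomposable tilting module of $SOSp(2|2n)$ when $p>2n$, with no bound on the size of the highest weight. For smaller odd $p$ it still gives the whole character, unless the $\rho$-shifted symplectic coordinates of the weight and their negatives cover all nonzero residues modulo $p$. The proof trades the odd coordinate for a block of even ones, as in the super duality of \cite{CLW}. The passage is made by a semisimplification functor; such functors were used to construct Lie superalgebras in \cite{Ka}.

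For general $m$ there are no Kac modules. Guided by \cite{CCC}, we define tilting modules by induction from the even subgroup; in characteristic zero this yields exactly the projective modules. Theorem~\ref{general} classifies the indecomposable tilting modules of $OSp(m|2n)$ and gives their characters for $p>m+2n$. Here we use the Brauer category, as Comes and Heidersdorf \cite{CH} did over $\mathbb C$. The main difficulty is that the first fundamental theorem of super invariant theory can fail in characteristic $p$ \cite{CEKO}. We prove the part of it which concerns tilting modules, and we show that the bound $p>m+2n$ is exact for this description.

We do not obtain all tilting characters in all odd characteristics. What remains open is the case $p\le m+2n$ for general $m$ and, for $SOSp(2|2n)$ with $p<2n$, the multiplicities of depth at least $p$ for the weights excluded above.

\section{Preliminaries}

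Throughout, $k$ is an algebraically closed field of characteristic $p>2$, and $m,n\ge1$. Modules are finite-dimensional. For reductive groups we use the standard facts in \cite{J}. In particular, tensor products of tilting modules, and their restrictions to Levi subgroups, are tilting.

\subsection{The ortho-symplectic supergroups}

Let $\VV=V\oplus W$. Here $V$ is even of dimension $2n$ with a symplectic form $\omega_V$, and $W$ is odd of dimension $m$ with a non-degenerate symmetric form $\omega_W$. Let $\fg=\osp(m|2n)$ be the Lie superalgebra preserving $\omega=\omega_V+\omega_W$, and let $\fg_0$ be its even part.

The letter $G$ stands for $OSp(m|2n)$ or for $SOSp(2|2n)$. The even subgroup $G_0$ is $Sp(V)\times O(W)$ or $Sp(V)\times SO(2)$, respectively. A $G$-module is the same as a superspace with compatible actions of $G_0$ and $\fg$ \cite{MS}. We always take the parity to be given by the action of $-\mathrm{id}_W$.

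The functor $\Ind N=U(\fg)\otimes_{U(\fg_0)}N$ is left adjoint to restriction to $G_0$, and $\Ind(N)\otimes M\cong\Ind(N\otimes M)$ for every $G$-module $M$. A $G_0$-module is called tilting if it is so for the identity component. A $G$-module is called \emph{tilting} if it is a direct summand of $\Ind N$ for a tilting $G_0$-module $N$.

\subsection{Kac modules}

Let $G=SOSp(2|2n)$. As in \cite{CWZ}, the set $X_+^{1|n}$ of dominant weights consists of the integral weights $\la=\la_{-1}\ep+\sum_i\la_i\delta_i$ with $\la_1\ge\dots\ge\la_n\ge0$. We order weights first by $\ep$-degree and then by dominance. The coordinates of $\la+\rho$ are
\[
c(\la)=\la_{-1}-n,\qquad \ell_i(\la)=\la_i+n-i+1\quad(1\le i\le n).
\]
A residue modulo $p$ is \emph{occupied} by $\la$ if it is congruent to some $\pm\ell_i(\la)$. We call $\la$ \emph{typical} if $c(\la)$ is unoccupied.

We have $\fg=\fg_-\oplus\fg_0\oplus\fg_+$, where $\fg_\pm\cong V$ has $\ep$-degree $\pm1$. For a $G_0$-module $N$ put
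\[
K(N)=U(\fg)\otimes_{U(\fg_0+\fg_+)}N,\qquad
K^\vee(N)=\Hom_{U(\fg_0+\fg_-)}(U(\fg),N).
\]
Let $\Delta^0(\la)$, $\nabla^0(\la)$ and $T^0(\la)$ be the Weyl, dual Weyl and indecomposable tilting $G_0$-modules. The \emph{Kac module} $K(\la)=K(\Delta^0(\la))$ and the \emph{dual Kac module} $K^\vee(\la)=K^\vee(\nabla^0(\la))$ have the same character. They are exchanged by the usual contravariant duality $\tau$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item Suppose that, in $\ep$-degree $\mu_{-1}$, the module $H^0(\fg_+,M)$ has a good filtration and $H^1(\fg_+,M)$ vanishes. Then $\Ext^1_G(K(\mu),M)=0$. The dual statement holds for $H_i(\fg_-,M)$, Weyl filtrations and $\Ext^1_G(M,K^\vee(\mu))$.
\item A $G$-module is tilting if and only if it has a Kac flag and a dual Kac flag. There is one indecomposable tilting module $U(\la)$ for each highest weight $\la\in X_+^{1|n}$, and there are no others.
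\item If $(U(\la):K(\mu))\ne0$, then $0\le\la_{-1}-\mu_{-1}\le2n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Frobenius reciprocity and the five-term exact sequence. In particular $\Ext^1_G(K(\mu),K^\vee(\nu))=0$ for all $\mu,\nu$.

A module has a Kac flag exactly when it is free over $\bigwedge\fg_-$ and its $\fg_-$-coinvariants have a Weyl filtration. To see this, factor out the submodule generated by the top $\ep$-degree and use induction. Hence Kac flags, and by duality dual Kac flags, pass to direct summands.

Let $N$ be a tilting $G_0$-module. Inducing in stages through $\fg_0+\fg_+$, respectively $\fg_0+\fg_-$, we obtain filtrations of $\Ind N$ with subquotients
\[
K(\textstyle\bigwedge^i\fg_+\otimes N),\quad\text{respectively}\quad
K^\vee(\bigwedge^{2n}\fg_+\otimes\bigwedge^i\fg_-\otimes N),\qquad0\le i\le2n.
\]
The $Sp(V)$-modules $\bigwedge^iV$ are tilting, so $\Ind N$ has both flags. By the above $\Ext^1$-vanishing and Ringel's argument \cite{R}, an indecomposable module with both flags is determined by its highest weight $\la$. It is therefore the summand of $\Ind T^0(\la-2n\ep)$ containing the weight $\la$. This proves (2) and (3).
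\end{proof}

We call $\la_{-1}-\mu_{-1}$ the \emph{depth} of $\mu$ relative to $\la$.

\section{$p$-canonical vectors in Fock spaces}

\subsection{Tilting multiplicities for symplectic groups}

For partitions $\alpha,\beta$ with at most $N$ rows, let $T_N(\alpha)$ and $\nabla_N(\beta)$ be the indecomposable tilting and dual Weyl modules of $Sp(2N)$. Put
\[
t_N(\alpha,\beta)=(T_N(\alpha):\nabla_N(\beta)).
\]
This number is zero unless $\alpha=w\cdot_p\nu$ and $\beta=y\cdot_p\nu$, with $\nu$ in the closed fundamental alcove and $w,y$ in the affine Weyl group. Choose $w,y$ maximal in their cosets modulo the stabilizer of $\nu$. The tilting character formula of \cite{RW}, valid for all $p$, states that
\[
t_N(\alpha,\beta)={}^pn_{y,w}(1),
\]
where ${}^pn_{y,w}$ is the antispherical $p$-Kazhdan--Lusztig polynomial.

\subsection{The Fock space for $SOSp(2|2n)$}

Let $\cF$ be the Fock space of \cite{CWZ} at $q=1$. We write its standard basis as $\{K_\la\}$, $\la\in X_+^{1|n}$. For a module $M$ with a Kac flag put $j(M)=\sum_\mu(M:K(\mu))K_\mu$.

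Given $\la$, choose an integer $b\ge\la_1+2p$ with $b\equiv-\la_{-1}\pmod p$. For $\mu$ of depth $d$ with $0\le d<p$, define
\begin{equation}\label{u}
u_{\la\mu}=t_{n+d}\big((b^d,\la_1,\dots,\la_n),\ ((b-1)^d,\mu_1,\dots,\mu_n)\big).
\end{equation}
Here $b^d$ stands for $d$ parts equal to $b$, and $u_{\la\mu}=0$ if the second sequence is not a partition. Set
\[
{}^pU_\la=\sum_{0\le\la_{-1}-\mu_{-1}<p}u_{\la\mu}K_\mu .
\]
Theorem~\ref{main} will show that $u_{\la\mu}$ is independent of $b$ and vanishes for $d>2n$. So only groups of rank at most $3n$ are involved.

\subsection{The bosonic Fock space and the Brauer category}

For general $m$ we use the ring of symmetric functions with its basis of universal symplectic characters \cite{KT}: $\chi_\emptyset=1$, and otherwise
\[
\chi_\beta=\tfrac12\det\big(h_{\beta_i-i+j}+h_{\beta_i-i-j+2}\big).
\]
The $\chi_\beta$ with $|\beta|\le r$ form a $\Z$-basis of the symmetric functions of degree at most $r$. They specialize to the Weyl characters of $Sp(2N)$ for $N\ge r$. Let $\chi_\beta(\VV)$ be the specialization given by
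\[
\sum_jh_jz^j=\prod_w(1+ze^w)\Big/\prod_v(1-ze^v),
\]
where $w$ and $v$ run over the weights of $W$ and $V$.

Put $\sigma=2n-m$. Let $\cB$ be the additive Karoubi envelope of the Brauer category over $k$. It is the free symmetric monoidal category on an object $[1]$ of dimension $\sigma$ with a non-degenerate skew form. Write $[r]=[1]^{\otimes r}$. There is a tensor functor $\Psi$ from $\cB$ to $OSp(m|2n)$-modules with $\Psi[1]=\VV$. If $2N\equiv\sigma\pmod p$, there is likewise a functor $\Psi_N$ to $Sp(2N)$-modules. From now on, ``large $N$'' includes this congruence.

By \cite{DP}, the multilinear invariants of symplectic and orthogonal groups over $k$ are spanned by products of the defining form. Moreover, $\Psi_N$ is fully faithful on the objects $[r]$ with $r\le N$.

The next proof adapts the lifting of idempotents used over $\mathbb C$ in \cite{CW,CH}.

\begin{proposition}\label{stable}
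The indecomposable objects $B(\alpha)$ of $\cB$ are indexed by the $p$-regular partitions $\alpha$, in such a way that $\Psi_NB(\alpha)\cong T_N(\alpha)$ for large $N$. The number $t(\alpha,\beta)=t_N(\alpha,\beta)$ is the same for all large $N$, and
\begin{equation}\label{char}
\ch\Psi B(\alpha)=\sum_{|\beta|\le|\alpha|}t(\alpha,\beta)\,\chi_\beta(\VV).
\end{equation}
\end{proposition}

\begin{proof}
Let $e$ be a primitive idempotent of $\operatorname{End}_\cB([r])$, with image $Y$. Let $\OO$ be the ring of Witt vectors of $k$. Lift $e$ to an idempotent $e(x)$ of the Brauer algebra over $\OO[[x]]$ with parameter $\sigma+x$.

Let $g$ be an even isometry of a superspace with a non-degenerate skew form. The supertrace of a Brauer diagram composed with $g^{\otimes r}$ is, up to sign, a product of supertraces of powers $g^j$, $j\ge0$. The sign and the exponents depend only on the diagram. Hence there are $\theta_\beta\in\OO[[x]]$ such that
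\begin{equation}\label{trace}
\operatorname{str}\big(e(x)g^{\otimes r}\big)=\sum_{|\beta|\le r}\theta_\beta(x)\chi_\beta(g)
\end{equation}
on every such superspace over $\OO$ of superdimension $\sigma+x$, where $x\in p\Z$. Here $\chi_\beta(g)$ is obtained by sending the $j$th power sum to $\operatorname{str}(g^j)$.

For large $N$, this gives $\theta_\beta(2N-\sigma)=(\Psi_NY:\nabla_N(\beta))$. These are non-negative integers, bounded by the stable multiplicity of $\nabla_N(\beta)$ in the $r$th tensor power. So $\theta_\beta$ takes some value infinitely often on $p\OO$, and it is constant by Weierstrass preparation. Thus the indecomposable tilting module $\Psi_NY$ is $T_N(\alpha)$ for a fixed $\alpha$, which determines $Y$. Now apply \eqref{trace} to $\VV$, with $x=0$ and with $g$ a torus element times $-\mathrm{id}_W$. This gives \eqref{char}.

It remains to identify the labels. If $e$ maps to zero in the quotient $kS_r$, then $Y$ is a summand of $[r-2]$. Otherwise $|\alpha|=r$, and $\alpha$ is the highest weight of the summand of the $GL(N)$-module $(k^N)^{\otimes r}$ cut out by the image of $e$. These highest weights are exactly the $p$-regular partitions of $r$.
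\end{proof}

\section{Representation theory of $SOSp(2|2n)$}

\subsection{Characters of the tilting modules}

In this section $G=SOSp(2|2n)$. Let $\Omega\in\fg\otimes\fg$ be the Casimir tensor, normalized by $(\ep,\ep)=1$. For $a\in\Z$ define the \emph{translation functor} $F_a$ by letting $F_aM$ be the generalized $(a+n)$-eigenspace of $\Omega$ on $\VV\otimes M$. It is exact and preserves tilting modules.

\begin{theorem}\label{main}
Let $p>2$ and $\la\in X_+^{1|n}$, and put $c=c(\la)$.
\begin{enumerate}
\item We have $(U(\la):K(\mu))=u_{\la\mu}$ whenever $0\le\la_{-1}-\mu_{-1}<p$.
\item If $\la$ is typical, then $U(\la)=K(T^0(\la))$. More generally, if $d\ge0$ and $\la-d\ep$ is typical, then $U(\la)$ is a direct summand of $F_{c-1}\cdots F_{c-d}\,U(\la-d\ep)$.
\item Suppose that $p>2n$, or that some nonzero residue is unoccupied by $\la$. Then
\[
j(U(\la))={}^pU_\la .
\]
\item We have $U(\la)^\tau\cong U(\la)$. An epimorphism onto $U(\la)$ which splits over $G_0$ also splits over $G$.
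\end{enumerate}
\end{theorem}

\begin{proof}
Part (4) follows from Lemma~\ref{basic}(2) and the adjunction between induction and restriction.

We next prove (2). Consider the natural map $K(N)\to K^\vee(N)$ for $N=\Delta^0(\mu)$. It is an isomorphism if it is injective on the $\bigwedge\fg_-$-socle $\bigwedge^{2n}\fg_-\otimes N$. Let $x_\pm$ be the product of the root vectors of $\fg_\pm$. By Kac's formula \cite{K}, which holds over $\Z[\frac12]$, the element $x_+x_-$ acts on $N$ by a nonzero multiple of $\prod_i(c(\mu)^2-\ell_i(\mu)^2)$. So the map is an isomorphism for typical $\mu$.

If $\la$ is typical, then so is the highest weight of each Weyl factor of $T^0(\la)$, by the linkage principle. Hence $K(T^0(\la))\cong K^\vee(T^0(\la))$. This module is indecomposable and has both flags, so it is $U(\la)$.

The module $\VV\otimes K(\mu)$ has a canonical filtration with subquotients
\[
K(\mu+\ep),\qquad K(V\otimes\Delta^0(\mu)),\qquad K(\mu-\ep).
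\]
Comparing eigenvalues of the Casimir element, we see that $\Omega$ acts on $K(\mu\pm\ep)$ by $n\pm c(\mu)$. Therefore
\begin{equation}\label{move}
K(\mu\pm\ep)\text{ occurs in }F_aK(\mu)\iff a\equiv\pm c(\mu)\pmod p,
\end{equation}
and all other Kac factors of $F_aK(\mu)$ have the same $\ep$-degree as $\mu$. It follows that the tilting module $Q=F_{c-1}\cdots F_{c-d}U(\la-d\ep)$ has highest weight $\la$. This proves (2).

Now assume (1). To deduce (3), we must show that all Kac factors of $U(\la)$ have depth less than $p$. For $p>2n$ this is Lemma~\ref{basic}(3). Otherwise, let $d\ge0$ be minimal such that $c_0=c-d$ is unoccupied. Then $d<p$, and we examine the module $Q$ above.

Suppose first that $c_0\not\equiv0$. The residue $-c_0$ is unoccupied and differs from $c_0$, so it is not among $c_0,\dots,c-1$. By \eqref{move}, no factor $K(\mu)$ with $c(\mu)<c_0$ is ever produced. The depths in $Q$ are thus at most $d$.

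Suppose next that $c_0\equiv0$. Then $\pm1,\dots,\pm d$ are occupied, and so $2d<p-1$ by hypothesis. By \eqref{move}, the depths in $Q$ are at most $2d$. This proves (3).

It remains to prove (1). The weight $p\ep$ is a character of $G$. Twisting by its powers, we may assume that $\la_{-1}=b(p-1)$. Let $M$ be the module constructed in Lemma~\ref{tech} below, and put $U=U(\la)$.

Let $U'\subset U$ be the submodule generated by the weight spaces of depth less than $p$. Let $U''$ be the quotient of $U$ by its largest submodule concentrated in depths at least $p$. Then $U'$ and $U/U'$ have Kac flags, while $U''$ and $\ker(U\to U'')$ have dual Kac flags. The factors of $U'$ and $U''$ have depth less than $p$. By Lemma~\ref{tech}(1) there are homomorphisms
\[
f:U'\longrightarrow M,\qquad g:M\longrightarrow U''
\]
which are nonzero on the $\la$-weight line.

Since $\Ext^1$ from Kac modules to dual Kac modules vanishes, $gf$ is induced by an endomorphism of $U$. This endomorphism is not nilpotent, so it is invertible. Hence $gf$ is bijective in depths less than $p$, and in these depths $M=\operatorname{im}f\oplus\ker g$.

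Suppose that $\ker g$ is nonzero in some depth less than $p$, and let $\mu$ be a maximal weight of $\ker g$. Then $\mu\ne\la$, and $\mu$ is also a maximal weight of $M/\operatorname{im}f$. We obtain homomorphisms
\[
K(\mu)\longrightarrow\ker g\longrightarrow M/\operatorname{im}f\longrightarrow K^\vee(\mu)
\]
with nonzero composite, contrary to Lemma~\ref{tech}(3). So $f$ is bijective in depths less than $p$. Finally,
\[
(U:K(\mu))=(U:K^\vee(\mu))=(H^0(\fg_+,U):\nabla^0(\mu)),
\]
and (1) follows from Lemma~\ref{tech}(2).
\end{proof}

\subsection{A technical lemma}

We now supply the module used above.

\begin{lemma}\label{tech}
Let $b\ge\la_1+2p$ and $\la_{-1}=b(p-1)$. There is a $G$-module $M$ with highest weight $\la$, of multiplicity one, such that the following hold for every $\mu\in X_+^{1|n}$ of depth $d$ with $0\le d<p$.
\begin{enumerate}
\item $\Ext^1_G(K(\mu),M)=0=\Ext^1_G(M,K^\vee(\mu))$.
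\item The depth $d$ part of $H^0(\fg_+,M)$ has a good filtration in which $\nabla^0(\mu)$ occurs $u_{\la\mu}$ times.
\item If $\mu\ne\la$, every composite $K(\mu)\to M\to K^\vee(\mu)$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Construction of $M$.} Let $E=k^{p-1}$. By \cite{GM}, the indecomposable tilting $GL(E)$-modules of dimension prime to $p$ are those with highest weight in the fundamental alcove. These are the modules $\det^a\otimes\bigwedge^iE$, and there is exactly one of them, say $S(j)$, in each degree $j\in\Z$.

The quotient of the category of tilting $GL(E)$-modules by the negligible morphisms is a semisimple symmetric tensor category with simple objects $S(j)$. They are invertible, since only the unit has degree zero. As $\dim E=-1$ in $k$, we obtain a symmetric tensor functor $\Phi$ from tilting $GL(E)$-modules to $\Z$-graded superspaces, which sends $E$ to an odd line. On semisimple tilting modules of degree $j$ it is $\Hom_{GL(E)}(S(j),-)$.

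Let $H=Sp(E\oplus V\oplus E^*)$, with Levi subgroup $L=GL(E)\times Sp(V)$. Write
\[
\operatorname{Lie}H=\fu_-\oplus\operatorname{Lie}L\oplus\fu_+,\qquad \fu_+=(E\otimes V)\oplus S^2E.
\]
Identify $SO(2)$ with the center of $GL(E)$, so that $G_0\subset L$. We have $\Phi(E\oplus V\oplus E^*)=\VV$. Taking symmetric squares gives $\Phi(\operatorname{Lie}H)=\fg$ and $\Phi(\fu_\pm)=\fg_\pm$.

Let $T=T_{n+p-1}(b^{p-1},\la_1,\dots,\la_n)$ and $M=\Phi(T)$. By functoriality $\fg$ acts on $M$. So does $G_0$, because it commutes with $GL(E)$. Both actions of $\fg_0$ come from the inclusion $\operatorname{Lie}G_0\subset(\operatorname{Lie}H)^{GL(E)}$, so they agree. Thus $M$ is a $G$-module, and its highest weight is $\la$, with multiplicity one.

\emph{Cohomology of $T$.} Grade $T$ by depth, using the center of $GL(E)$. Let $\gamma$ be the simple root of $H$ which is not a root of $L$, and let $H_+$ be the unipotent radical with Lie algebra $\fu_+$. Let $\nabla(\beta)$ be a factor of depth $e<p$ in a good filtration of $T$. Then $\langle\beta,\gamma^\vee\rangle\ge b-\la_1-2e\ge2(p-e)$.

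Restriction to the big cell embeds $\nabla(\beta)$ in $k[H_+]\otimes\nabla_L(\beta)$. By Weyl's character formula, the cokernel lies in depths greater than $e+\langle\beta,\gamma^\vee\rangle\ge p$. In degrees less than $p$, the module $k[H_+]$ agrees with the graded dual of $U(\fu_+)$. Hence, in depths less than $p$,
\begin{equation}\label{coh}
H^1(\fu_+,T)=0,\qquad (H^0(\fu_+,T):\nabla_L(\beta))=(T:\nabla(\beta)),
\end{equation}
where $H^0(\fu_+,T)$ has a good filtration. The dual statements hold for $H_i(\fu_-,T)$.

\emph{Proof of (1) and (2).} No weight of $T$ has a coordinate exceeding $b$. So the depth $d$ part of each term of the Chevalley--Eilenberg complex
\[
T\longrightarrow\fu_+^*\otimes T\longrightarrow\textstyle\bigwedge^2\fu_+^*\otimes T
\]
is $\det^b$ times a polynomial module of degree $d$ in $E^*$. For $d<p$ such modules are semisimple and tilting. On them $\Phi$ is the exact functor $\Hom_{GL(E)}(S,-)$, where $S=\det^b\otimes\bigwedge^dE^*$. Since $\Phi$ turns this complex into the one for $\fg_+$ and $M$, we get in depth $d$
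\begin{equation}\label{transfer}
H^i(\fg_+,M)=\Hom_{GL(E)}\big(S,H^i(\fu_+,T)\big),\qquad i=0,1.
\end{equation}
The same holds for the homology of $\fg_-$ and $\fu_-$. Now (1) follows from \eqref{coh} and Lemma~\ref{basic}(1). The multiplicity in (2) is $(T:\nabla(\mu^\natural))$, where
\[
\mu^\natural=(b^{p-1-d},(b-1)^d,\mu_1,\dots,\mu_n).
\]
Tilting multiplicities between weights which differ by roots of a standard Levi subgroup may be computed in that subgroup \cite[\S1]{D}. So we may delete the first $p-1-d$ coordinates, and we obtain \eqref{u}.

\emph{Proof of (3).} Suppose that a composite is nonzero. By \eqref{transfer}, the first map gives a vector $v\in T$ of weight $\mu^\natural$ which is a highest weight vector for $L$ and is killed by $\fu_+$. Since $d<p$, divided powers of order at least $p$ of root vectors in $\fu_+$ also kill $v$. So $v$ is a highest weight vector for $H$. Dually, the second map gives a lowest weight vector of $T^*$, and it does not vanish on $v$.

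We thus have maps $\Delta(\mu^\natural)\to T\to\nabla(\mu^\natural)$ with nonzero composite. They extend and lift to maps $T(\mu^\natural)\to T\to T(\mu^\natural)$, whose composite is nonzero on the highest weight line and hence invertible. As $T$ is indecomposable, $\mu=\la$.
\end{proof}

\section{The tilting modules of $OSp(m|2n)$}

In this section $G=OSp(m|2n)$. Until Proposition~\ref{sharp} we assume that $p>m+2n$.

Let $R$ be the rectangular partition with $2n$ rows and $m$ columns. A partition $\kappa\subseteq R$ of $r$ has all hook lengths less than $p$. Its Young idempotent therefore lies in $\OO S_r$. It defines an object $S_\kappa$ of $\cB$ and a Schur functor $S_\kappa(-)$, with $\Psi S_\kappa=S_\kappa\VV$.

\begin{lemma}\label{sym}
Let $D$ be a $kS_r$-module killed by all antisymmetrizers on $2n+1$ letters and all symmetrizers on $m+1$ letters. Then $D$ is a direct sum of Specht modules $S^\kappa$ with $\kappa\subseteq R$.
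\end{lemma}

\begin{proof}
A Specht module with all hook lengths less than $p$ is simple and projective. So it suffices to treat simple $D$. By induction on $r$, the module $D$ is a quotient of a module induced from some $S^\eta$ with $\eta\subseteq R$ and $|\eta|=r-1$. The induced module is filtered by the $S^\kappa$ with $\kappa$ obtained from $\eta$ by adding a box. Their hook lengths are at most $m+2n<p$, so $D\cong S^\kappa$ for one of them. The Young idempotent of $\kappa$ acts nontrivially on $D$. Hence $\kappa$ has at most $2n$ rows and at most $m$ columns.
\end{proof}

\begin{lemma}\label{rect}
We have $\Ind k\cong S_R\VV$, and the same holds over $\OO$. In particular this module is self-dual.
\end{lemma}

\begin{proof}
Write $\gl(\VV)=\gl_{-1}\oplus\gl_0\oplus\gl_1$, with $\gl_1=\Hom(W,V)$. The line $S_RV=(\det V)^m$ in $S_R\VV$ is fixed by $G_0$ and killed by $\gl_1$. So the corresponding Kac module $K$ of $\gl(\VV)$ maps to $S_R\VV$.

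By Kac's formula \cite{K}, the analogue of $x_+x_-$ acts on this line by
\[
\pm\prod_{i=1}^{2n}\prod_{j=1}^m(m+2n+1-i-j),
\]
which is nonzero in $k$. Hence the map is injective. Both sides have dimension $2^{2mn}$, by the factorization of hook Schur functions \cite{BR}, so it is bijective.

The odd part of $\fg$ projects isomorphically onto $\gl_{-1}$. By the PBW theorem, the natural map $\Ind k\to K$ is therefore an isomorphism. All these maps are defined over $\OO$, and Nakayama's lemma applies. Self-duality follows from $\VV^*\cong\VV$.
\end{proof}

\begin{proposition}\label{full}
Let $Y,Z\in\cB$. Every $G$-homomorphism $\Psi Y\to\Psi Z$ which factors through a module $\Ind N$ is the image of a morphism of $\cB$.
\end{proposition}

\begin{proof}
By duality and the tensor identity, we may assume that $Y=[r]$ and $Z=[0]$. Put $A=\Ind k$. Every map $\Ind N\to k$ factors through the counit $\pi:A\to k$. By Lemma~\ref{rect} and Frobenius reciprocity,
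\[
\Hom_{G_0}(\Psi Y,k)\cong\Hom_G(\Psi Y,A^*)\cong\Hom_G(\Psi Y,A),\qquad \phi\mapsto\tilde\phi .
\]
Put $\Tr\phi=\pi\tilde\phi$. The operation $\Tr$ is natural in $Y$ and is defined over $\OO$. We have to show that $\Tr\phi$ always comes from $\cB$.

By \cite{DP}, the space $I_r=\Hom_{G_0}(\VV^{\otimes r},k)$ is spanned by products, over perfect matchings, of the forms $\omega_V$ and $\omega_W$. Let $\bar I_r$ be its quotient by the span of the products of an element of $I_{r-2}$ with one factor $\omega$. In $\bar I_r$, any factor $\omega_V$ may be replaced by $-\omega_W$. So $\bar I_r$ is spanned by products of copies of $\omega_V$ alone, and also by products of copies of $\omega_W$ alone.

The first description shows that antisymmetrizers on $2n+1$ letters kill $\bar I_r$. Since $W$ is odd, the second shows that symmetrizers on $m+1$ letters do so. By Lemma~\ref{sym} and induction on $r$, the space $I_r$ is spanned by elements $\phi\circ\Psi(f)$, where
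\[
f\in\Hom_\cB([r],S_\kappa),\qquad\phi\in\Hom_{G_0}(S_\kappa\VV,k),\qquad\kappa\subseteq R.
\]
By naturality, it suffices to treat these $\phi$.

Such a $\phi$ lifts to $\OO$, being a combination of products of forms. Over the fraction field of $\OO$, all $G$-invariant functionals on tensor powers of $\VV$ are combinations of Brauer diagrams, by the first fundamental theorem in characteristic zero \cite{LZ}. This applies to the trace of the lift. We must show that the coefficients can be taken in $\OO$.

By the classical decomposition of $\operatorname{Sym}(\bigwedge^2)$, the Brauer morphisms $S_\kappa\to[0]$ over $\OO$ form a free module. Its rank is one if all columns of $\kappa$ are even, and zero otherwise. In the second case $\Tr\phi=0$. In the first case let $\xi$ be a generator. It is enough to show that $\Psi(\xi)$ is nonzero modulo $p$.

Restrict $\Psi(\xi)$ to $S_\kappa V$. By \cite{DP}, its reduction spans $\Hom_{Sp(V)}(S_\kappa V,k)$. The columns of $\kappa$ are even and of length at most $2n$, so $S_\kappa V$ has a nonzero invariant functional in characteristic zero. After rescaling, it reduces to a nonzero one over $k$. This completes the proof.
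\end{proof}

Let $\mathcal P$ be the set of $p$-regular partitions $\alpha$ such that
\begin{itemize}
\item[(a)] $T_N(\alpha)$ is a direct summand of $S_R(k^{2N})\otimes T_N(\alpha)$ for large $N$, and
\item[(b)] $\sum_\beta t(\alpha,\beta)\chi_\beta(\VV)\ne0$.
\end{itemize}
Condition (a) says that $B(\alpha)$ is a summand of $S_R\otimes B(\alpha)$. It can therefore be tested for a single $N\ge|\alpha|+2mn$ with $2N\equiv\sigma\pmod p$. Tilting modules for $Sp(2N)$ are determined by their characters, so both conditions are decided by finitely many $p$-Kazhdan--Lusztig polynomials.

\begin{theorem}\label{general}
Let $p>m+2n$.
\begin{enumerate}
\item Every tilting $G$-module is isomorphic to $\Psi Y$ for some $Y\in\cB$. If $\Psi Y$ or $\Psi Z$ is tilting, then $\Hom_\cB(Y,Z)\to\Hom_G(\Psi Y,\Psi Z)$ is surjective.
\item The modules $U_\alpha=\Psi B(\alpha)$, $\alpha\in\mathcal P$, form a complete list, without repetition, of the indecomposable tilting $G$-modules.
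\item We have $\ch U_\alpha=\sum_\beta t(\alpha,\beta)\,\chi_\beta(\VV)$.
\item We have $U_\alpha^*\cong U_\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
The surjectivity in (1) follows from Proposition~\ref{full}. All exterior powers of $V$ and $W$ are summands of tensor powers, because $p>m+2n$. Hence every indecomposable tilting $G_0$-module is a summand of some $\VV^{\otimes s}$. By Lemma~\ref{rect}, $\Ind(\VV^{\otimes s})\cong S_R\VV\otimes\VV^{\otimes s}$. So every indecomposable tilting $G$-module $U$ is a summand of some $\VV^{\otimes r}$.

By Proposition~\ref{full}, the corresponding primitive idempotent lies in the image of $\operatorname{End}_\cB([r])$. It lifts to a primitive idempotent, so $U\cong\Psi B(\alpha)$ for some $\alpha$. This proves (1).

The module $U$ is a summand of $\Ind U\cong\Psi(S_R\otimes B(\alpha))$. The inclusion and the projection lift to $\cB$. The composite of the lifts is a non-nilpotent endomorphism of $B(\alpha)$, hence invertible. Thus (a) holds, and (b) holds by \eqref{char}. Lifting an isomorphism and its inverse in the same way shows that $\alpha$ is unique.

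Conversely, let $\alpha\in\mathcal P$. The module $U_\alpha$ is nonzero by (b), and it is tilting over $G_0$. By (a) it is a summand of $\Ind U_\alpha$, so it is tilting. Its endomorphism ring is a quotient of the local ring $\operatorname{End}_\cB B(\alpha)$, so it is indecomposable. This proves (2).

Part (3) is \eqref{char}. Finally, $T_N(\alpha)$ is self-dual, hence so is $B(\alpha)$, and (4) follows.
\end{proof}

We conclude by showing that the bound on $p$ in part (1) cannot be lowered.

\begin{proposition}\label{sharp}
If $2<p\le m+2n$, then Theorem~\ref{general}(1) is false.
\end{proposition}

\begin{proof}
Put $a=\max(1,p-2n)$. Then $a$ is odd, $a\le m$ and $2\le p-a\le2n$. Choose an element of order $p$ in $G_0$ with a non-degenerate Jordan block of size $p-a$ in $V$ and one of size $a$ in $W$. Restrict to the cyclic group it generates, and semisimplify. This gives a symmetric tensor functor $\Phi'$ from $G_0$-supermodules to the Verlinde category \cite{O}. The latter has simple objects $L_1,\dots,L_{p-1}$, and we send the odd line to $L_{p-1}$.

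Since $L_{p-1}\otimes L_a\cong L_{p-a}$, both blocks are sent to $L_{p-a}$. So $\Phi'\VV$ has an orthogonal summand $L_{p-a}\otimes k^2$. On the factor $k^2$, the form $\omega$ induces $x_1y_1+x_2y_2$, and $\omega_V$ induces $x_1y_1$. The rotation group of $k^2$ defines a $\Z$-grading on $\Phi'\VV$ for which $\Phi'\omega$ has degree zero. Hence $\Phi'\Psi$ lifts to a functor into graded objects. On the other hand, $\Phi'\omega_V$ is nonzero on the component of degree $2$. So $\Phi'(\omega_V^{\otimes s})$ is nonzero on the component of degree $2s$, for every $s$.

By Frobenius reciprocity, $\omega_V^{\otimes s}$ factors through a $G$-map $\VV^{\otimes2s}\to(\Ind k)^*$. Suppose that Theorem~\ref{general}(1) holds, and write $\Ind k\cong\Psi Y$. By duality, this map comes from a morphism $[2s]\to Y^*$. Then $\Phi'\Psi(Y^*)$ is nonzero in degree $2s$ for every $s$. This is impossible for an object of finite length.
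\end{proof}

\end{document}
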